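\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ma}{\operatorname{Max}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Primely generated refinement monoids: a short proof]{A short proof of the structure theorem for primely generated refinement monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the theorem of Ara and Pardo that the primely generated conical refinement monoids are exactly the monoids of $I$-systems, and that all of them are tame.
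\end{abstract}

\maketitle

\section*{Introduction}

Refinement monoids arise as invariants of Boolean algebras, von Neumann regular rings and $C^*$-algebras of real rank zero. Among the best behaved are those in which every non-invertible element is a sum of primes. Brookfield \cite{Brook} proved that these \emph{primely generated} refinement monoids are separative and unperforated, and that they include all finitely generated refinement monoids. Following Ara and Goodearl \cite{AG}, a direct limit of finitely generated refinement monoids is called \emph{tame}.

\medskip

Pierce \cite{Pierce} described the antisymmetric primely generated refinement monoids, and Dobbertin \cite{Dobb} the regular conical ones. Ara and Pardo unified the two descriptions by means of \emph{$I$-systems}. These are certain diagrams of semigroups over a poset $I$, and each $I$-system $\J$ determines a monoid $M(\J)$ (Definitions \ref{def:system} and \ref{def:monoid}). Their result is the following.

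\begin{theor}[{\cite[Theorem 0.1]{AP}}]\label{thm:main}
\mbox{}
\begin{enumerate}
\item Every primely generated conical refinement monoid is isomorphic to $M(\J)$ for some poset $I$ and some $I$-system $\J$.
\item For every poset $I$ and every $I$-system $\J$, the monoid $M(\J)$ is conical, primely generated and tame, and has the refinement property.
\end{enumerate}
\end{theor}

In \cite{AP}, part (1) depends on Brookfield's cancellation and unique decomposition theorems. Refinement is proved first for posets whose principal upper subsets are chains, then for finite posets by a sequence of crowned pushouts, and finally in general together with tameness. That last step uses R\'edei's theorem, a factorization criterion from \cite{AG}, and a long induction over the upper subsets of a finite poset. Later, Ara, Bosa and Pardo \cite{ABP} gave a short proof of refinement for the monoids of adaptable separated graphs. Those graphs have only finitely many components, and their connection with $I$-systems rests on \cite{AP}. The theorem is also a basic tool in the recent work \cite{ABCPV} on the realization problem. We are not aware of a proof of the full statement other than the original one.

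\medskip

The proof given here uses none of these results. It rests on three observations.

First, two formal sums represent the same element of $M(\J)$ exactly when they have a common expansion, and this can be read off from the definition of $M(\J)$ (Lemma \ref{lem:common}). It reduces refinement, over an arbitrary poset, to an equation at a single index (Section \ref{sec:refinement}). Deducing refinement from common expansions is the method of Ara, Moreno and Pardo for graph monoids \cite[Section 4]{AMP}, which is also the method of \cite{ABP}. Here no induction is needed to obtain the common expansion.

Second, the isomorphism in (1) has an explicit inverse, and to define it one only has to examine the decompositions of a single prime (Section \ref{sec:system}). No cancellation property is needed. The system we use is that of \cite[Section 2]{AP}, its groups are those of \cite[Definition 2.8]{Brook}, and comparing two sums of primes through a refinement goes back to \cite{Dobb}.

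Third, a finite part of an $I$-system can be completed to a system in one step, by adjoining finitely many minimal points. Such points already appear in \cite[Lemma 4.5]{AP}. We let each of them stand for a whole sum, whose terms need not lie in the finite part. This removes the induction and exhibits $M(\J)$ as an explicit direct limit (Section \ref{sec:tame}).

\medskip

Part (1) of Theorem \ref{thm:main} is Theorem \ref{thm:rep}. Part (2) is the union of Proposition \ref{prop:primes} and Theorems \ref{thm:ref} and \ref{thm:tame}.

\section{The monoid of an $I$-system}\label{sec:monoid}

Semigroups, monoids and groups are commutative, and $\N=\{1,2,\dots\}$. In a monoid $M$, the notation $x\le y$ means that $x+z=y$ for some $z\in M$. The monoid is \emph{conical} if $0$ is its only invertible element. A \emph{prime} is a non-invertible element $p$ such that $p\le x+y$ implies $p\le x$ or $p\le y$. A \emph{refinement} of an equation $x_1+\dots+x_m=y_1+\dots+y_n$ is a matrix over $M$ with row sums $x_r$ and column sums $y_s$. We call $M$ a \emph{refinement monoid} if every such equation with $m=n=2$ has a refinement. By induction, the same then holds for all $m,n\ge1$.

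\begin{defi}[{\cite[Definition 1.1]{AP}}]\label{def:system}
Let $I$ be a poset. An \emph{$I$-system} $\J$ consists of the following.
\begin{enumerate}
\item[(a)] A partition of $I$ into \emph{free} and \emph{regular} indices.
\item[(b)] A group $G_i$, with neutral element $e_i$, for each $i\in I$. If $i$ is regular, put $M_i=\wh G_i=G_i$. If $i$ is free, put $M_i=\N\times G_i$ and $\wh G_i=\Z\times G_i$, and identify $G_i$ with $\{0\}\times G_i$.
\item[(c)] Semigroup homomorphisms $\varphi_{ji}\colon M_i\to G_j$ for $i<j$. Write $\wh\varphi_{ji}\colon \wh G_i\to G_j\subseteq\wh G_j$ for the group homomorphism extending $\varphi_{ji}$, and $\wh\varphi_{ii}$ for the identity of $\wh G_i$. It is required that:
\begin{enumerate}
\item[(c1)] $\wh\varphi_{kj}\wh\varphi_{ji}=\wh\varphi_{ki}$ whenever $i<j<k$;
\item[(c2)] if $i$ is free, then every element of $G_i$ is a finite, possibly empty, sum of elements $\varphi_{ik}(y)$ with $k<i$ and $y\in M_k$.
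\end{enumerate}
\end{enumerate}
\end{defi}

Note that $M_i+G_i\subseteq M_i$ inside $\wh G_i$. Put $P_i=G_i$ for regular $i$ and $P_i=\{1\}\times G_i$ for free $i$. In both cases $P_i$ generates the semigroup $M_i$.

Adjoin a new zero to each $M_i$, and let $F$ be the direct sum of the resulting monoids. Thus an element of $F$ is a family $x=(x_i)_{i\in s(x)}$, where $s(x)\subseteq I$ is finite and $x_i\in M_i$. Let $a(x)$ be the lower subset of $I$ generated by $s(x)$. Let $\wh x\in\bigoplus_{i\in I}\wh G_i$ be the vector obtained by extending $x$ by zeros.

For a finitely generated lower subset $a$ of $I$, with set of maximal elements $\Ma(a)$, let $U_a$ be the subgroup of $\bigoplus_{i\in I}\wh G_i$ generated by the vectors
\begin{equation}\label{eq:gen}
u-\varphi_{ji}(u)\qquad (i<j\in\Ma(a),\ u\in M_i).
\end{equation}
Since $M_i$ generates $\wh G_i$, the group $U_a$ also contains $u-\wh\varphi_{ji}(u)$ for these $i,j$ and all $u\in\wh G_i$. The same is then true for all $i<j$ in $a$: choose $m\in\Ma(a)$ above $j$, put $v=\wh\varphi_{ji}(u)$, and use (c1) to write $u-v=(u-\wh\varphi_{mi}(u))-(v-\wh\varphi_{mj}(v))$. Hence $U_a\subseteq U_b$ when $a\subseteq b$. As $a(x+y)=a(x)\cup a(y)$, the relation below is a congruence on $F$.

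\begin{defi}\label{def:monoid}
Write $x\sim y$ if $a(x)=a(y)$ and $\wh x-\wh y\in U_{a(x)}$, and put $M(\J)=F/{\sim}$. The class of $x$ is denoted by $[x]$, and $\chi_i\colon M_i\to M(\J)$ is the canonical map.
\end{defi}

This is the monoid $\bigsqcup_a M_a$ of \cite[Section 1]{AP}. Indeed, the semigroup called $H_a$ there is $\{\wh x: a(x)=a\}$, and $M_a$ is its image modulo $U_a$.

Let $x\in F$, and choose $j\in s(x)$, $i<j$ and $u\in M_i$. The corresponding \emph{move} replaces $x_j$ by $x_j-\varphi_{ji}(u)\in M_j$, and then adds $u$ at the index $i$. It adds $u-\varphi_{ji}(u)$ to $\wh x$, replaces $s(x)$ by $s(x)\cup\{i\}$, and does not change $a(x)$. In particular it does not change $[x]$. An \emph{expansion} of $x$ is the result of a finite sequence of moves.

\begin{lem}\label{lem:common}
If $x\sim y$, then $x$ and $y$ have a common expansion.
\end{lem}

\begin{proof}
Put $a=a(x)=a(y)$. Separating positive and negative terms in $\wh x-\wh y\in U_a$, we get $\wh x+\sigma=\wh y+\tau$, where $\sigma$ and $\tau$ are sums of vectors \eqref{eq:gen}. Since $\Ma(a)\subseteq s(x)\cap s(y)$, each of these vectors can be added by a move. So, after passing to expansions, we may assume that $\wh x=\wh y$.

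It remains to equalize the supports. Suppose that $i\in s(x)\setminus s(y)$. Then $x_i$ is the zero of $\wh G_i$, so $i$ is regular. Moreover $i\notin\Ma(a)$, so $i<j$ for some $j\in\Ma(a)\subseteq s(y)$. The move with $u=e_i$ adds $i$ to $s(y)$ and does not change $\wh y$. After finitely many such moves on $y$, and symmetrically on $x$, we have $x=y$.
\end{proof}

We recover the presentation found in \cite[Corollary 1.8]{AP}.

\begin{corol}\label{cor:pres}
The monoid $M(\J)$ is presented by the generators $\chi_i(x)$, for $i\in I$ and $x\in M_i$, and the relations
\begin{align}
\chi_i(x)+\chi_i(y)&=\chi_i(x+y) &&(x,y\in M_i),\tag{R1}\\
\chi_j(x)+\chi_i(u)&=\chi_j(x+\varphi_{ji}(u)) &&(i<j,\ x\in M_j,\ u\in M_i).\tag{R2}
\end{align}
\end{corol}

\begin{proof}
The relations (R1) present $F$, and a move is precisely an application of (R2) from right to left. Now apply Lemma \ref{lem:common}.
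\end{proof}

Suppose that $g=\sum_r\varphi_{ik_r}(y_r)\in G_i$, where $k_r<i$ and $y_r\in M_{k_r}$. Then (R2) and (c1) give
\begin{equation}\label{eq:absorb}
\chi_j(x)+\sum_r\chi_{k_r}(y_r)=\chi_j(x+\wh\varphi_{ji}(g))\qquad (j\ge i,\ x\in M_j).
\end{equation}

\begin{lem}\label{lem:shift}
For each $d\in M_i\cup G_i$ there is $w\in M(\J)$ such that $\chi_i(x)+w=\chi_i(x+d)$ for all $x\in M_i$.
\end{lem}

\begin{proof}
If $d\in M_i$, take $w=\chi_i(d)$. Otherwise $i$ is free and $d\in G_i$, and we apply (c2) and \eqref{eq:absorb} with $j=i$.
\end{proof}

\begin{prop}\label{prop:primes}
The monoid $M(\J)$ is conical. The elements $\chi_i(x)$, for $i\in I$ and $x\in P_i$, generate it and are prime.
\end{prop}

\begin{proof}
We have $[y]=0$ if and only if $a(y)=\emptyset$. Hence $M(\J)$ is conical and no $\chi_i(x)$ is invertible. The given elements generate $M(\J)$ because $P_i$ generates $M_i$.

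Let $x\in P_i$ and $\chi_i(x)\le[y]+[z]$. Then $i\in a(y)\cup a(z)$, so we may assume that $i\le j$ for some $j\in s(y)$. If $i<j$, then $\chi_i(x)\le\chi_j(y_j)$ by (R2). If $i=j$, then $y_i-x\in M_i\cup G_i$, so $\chi_i(x)\le\chi_i(y_i)$ by Lemma \ref{lem:shift}. In both cases $\chi_i(x)\le[y]$.
\end{proof}

\section{From a primely generated refinement monoid to an $I$-system}\label{sec:system}

Throughout this section, $M$ is a primely generated conical refinement monoid. Thus every element of $M$ is a sum of primes, and $0$ is such a sum only in the empty way.

Call $x,y\in M$ \emph{equivalent} if $x\le y\le x$. An element equivalent to a prime is prime. Let $I$ be the set of equivalence classes of primes, partially ordered by $\le$. Call a class \emph{regular} if its members satisfy $2p\le p$, and \emph{free} otherwise. Choose a prime $p_i$ in each class $i$, taking $p_i=2p_i$ when $i$ is regular. This is possible, because $2p+u=p$ implies that $p+u$ is an idempotent equivalent to $p$.

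The set
\[
O_i=\{u\in M: p_i+u\le p_i\}
\]
is a submonoid of $M$ which contains all summands of its elements. Let $G_i$ be the quotient of $O_i$ by the congruence $p_i+u=p_i+v$, and write $[u]_i$ for the class of $u$. Then $G_i$ is a group: given $u\in O_i$, there is $v$ with $p_i+u+v=p_i$, and such a $v$ lies in $O_i$ and satisfies $[u]_i+[v]_i=[0]_i$.

\begin{lem}\label{lem:O}
A prime $q$ of class $k$ belongs to $O_i$ if and only if either $k<i$, or $k=i$ and $i$ is regular.
\end{lem}

\begin{proof}
If $q\in O_i$, then $q\le p_i$, so $k\le i$. If $k=i$, then $p_i+q$ is equivalent to $2p_i$, so $q\in O_i$ exactly when $i$ is regular. If $k<i$, write $p_i=q+u$. Since $p_i$ is prime and $p_i\not\le q$, we get $p_i\le u$, and so $p_i+q\le u+q=p_i$.
\end{proof}

Form $M_i$ and $P_i$ from $G_i$ as in Section \ref{sec:monoid}. Define semigroup homomorphisms $\psi_i\colon M_i\to M$ by
\[
\psi_i([u]_i)=p_i+u\quad(i\text{ regular}),\qquad \psi_i(n,[u]_i)=np_i+u\quad(i\text{ free}).
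\]
In both cases,
\begin{equation}\label{eq:psi}
\psi_i(x+[u]_i)=\psi_i(x)+u\qquad(x\in M_i,\ u\in O_i).
\end{equation}
The primes of class $i$ are exactly the elements $p_i+u$ with $u\in O_i$. So, by the definition of $G_i$, the map $\psi_i$ restricts to a bijection from $P_i$ onto the class $i$. We write $\wt q\in P_i$ for the preimage of a prime $q$ of class $i$.

Let $k<i$. Every element of $\psi_k(M_k)$ is a sum of primes of class $k$, and so lies in $O_i$ by Lemma \ref{lem:O}. Put $\varphi_{ik}(y)=[\psi_k(y)]_i$ for $y\in M_k$. Then \eqref{eq:psi} gives
\begin{equation}\label{eq:psiR2}
\psi_i(x)+\psi_k(y)=\psi_i(x+\varphi_{ik}(y))\qquad(x\in M_i,\ y\in M_k).
\end{equation}

\begin{lem}
These data form an $I$-system $\J_M$.
\end{lem}

\begin{proof}
If $k<i<j$, then applying $[\,\cdot\,]_j$ to \eqref{eq:psiR2} and cancelling $\varphi_{ji}(x)$ in $G_j$ gives $\varphi_{jk}(y)=\wh\varphi_{ji}(\varphi_{ik}(y))$. This proves (c1). If $i$ is free, then by Lemma \ref{lem:O} every $u\in O_i$ is a sum of primes $q$ of classes $k<i$. For each of them $[q]_i=\varphi_{ik}(\wt q)$, which proves (c2).
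\end{proof}

\begin{theor}\label{thm:rep}
The monoids $M(\J_M)$ and $M$ are isomorphic.
\end{theor}

\begin{proof}
By \eqref{eq:psiR2} and Corollary \ref{cor:pres}, there is a homomorphism $\psi\colon M(\J_M)\to M$ with $\psi\chi_i=\psi_i$ for all $i$. To construct its inverse, put $\theta(q)=\chi_i(\wt q)$ for each prime $q$ of class $i$. For $x\in M_i$ and a prime $q\in O_i$ we have
\begin{equation}\label{eq:theta}
\chi_i(x)+\theta(q)=\chi_i(x+[q]_i).
\end{equation}
If the class of $q$ is below $i$, this is (R2). Otherwise $q$ has class $i$ and $i$ is regular. Then $p_i+q=q$ because $p_i$ is idempotent, so $\wt q=[q]_i$ and \eqref{eq:theta} is (R1).

We claim that if $q=q_0+\dots+q_n$, with $q$ and all $q_r$ prime, then $\theta(q)=\sum_r\theta(q_r)$. Since $q$ is prime, we may assume that $q\le q_0$, so $q$ and $q_0$ have the same class $i$. For $r\ge1$ we have $p_i+q_r\le q_0+q_r\le q\le p_i$, that is, $q_r\in O_i$. By \eqref{eq:theta},
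\[
\sum_r\theta(q_r)=\chi_i(x),\qquad\text{where } x=\wt q_0+[q_1+\dots+q_n]_i\in P_i .
\]
By \eqref{eq:psi} we have $\psi_i(x)=q$. Hence $x=\wt q$, and the claim follows.

Now let $\sum_r q_r=\sum_s q'_s$ be an equality of nonempty sums of primes. Take a refinement, write each of its entries as a sum of primes, and let $\theta_{rs}$ be the sum of the values of $\theta$ on the primes in the entry $(r,s)$. By the claim, $\theta(q_r)=\sum_s\theta_{rs}$ and $\theta(q'_s)=\sum_r\theta_{rs}$. Therefore $\sum_r\theta(q_r)=\sum_s\theta(q'_s)$, and $\theta$ extends to a homomorphism $M\to M(\J_M)$. Finally, $\psi\theta$ fixes the primes of $M$, and $\theta\psi$ fixes the generators $\chi_i(x)$ with $x\in P_i$. So $\theta$ is inverse to $\psi$.
\end{proof}

\begin{rema}
The conical case of Brookfield's separativity theorem \cite[Theorem 4.5]{Brook} is now a consequence. If $2[x]=[x]+[y]=2[y]$ in $M(\J)$, then $a(x)=a(y)$ and $\wh x-\wh y=2\wh x-(\wh x+\wh y)\in U_{a(x)}$, so $[x]=[y]$.
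\end{rema}

\section{Refinement in $M(\J)$}\label{sec:refinement}

In this section and the next, $\J$ is an arbitrary $I$-system. The proof below reduces refinement to an equation at one index, where (c2) is used as in \cite[Lemma 3.1]{AP}.

\begin{theor}\label{thm:ref}
The monoid $M(\J)$ has the refinement property.
\end{theor}

\begin{proof}
Let $[x]+[x']=[y]+[y']$. By Lemma \ref{lem:common}, the elements $x+x'$ and $y+y'$ of $F$ have a common expansion. Since $s(x+x')=s(x)\cup s(x')$, any move on $x+x'$ can be carried out on one of the two summands, and likewise for $y+y'$. Moves preserve classes, so we may assume that $x+x'=y+y'$ in $F$.

This equation is a finite sum of equations, one for each index, and refinements can be added entrywise. So we may assume that $x,x',y,y'$ are all supported in a single index $i$. If one of them is the zero of $F$, there is an obvious refinement. Otherwise they all lie in $M_i$, and we put
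\[
d=y-x=x'-y'\in\wh G_i .
\]
One of $d$ and $-d$ belongs to $M_i\cup G_i$. After exchanging the two sides of the equation if necessary, we may assume that $d$ does. With $w$ as in Lemma \ref{lem:shift},
\[
\begin{array}{c|cc}
 & \chi_i(y) & \chi_i(y')\\ \hline
\chi_i(x) & \chi_i(x) & 0\\
\chi_i(x') & w & \chi_i(y')
\end{array}
\]
is a refinement.
\end{proof}

\section{Tameness of $M(\J)$}\label{sec:tame}

We approximate $\J$ by systems with finitely many indices and finitely generated groups. The next lemma is one half of \cite[Proposition 2.9]{AP}, with the same proof.

\begin{lem}\label{lem:fg}
If $I$ is finite and every $G_i$ is finitely generated, then $M(\J)$ is finitely generated.
\end{lem}

\begin{proof}
Take the elements $\chi_i(1,e_i)$ for free $i$, and the images of finitely many semigroup generators of $G_i$ for regular $i$. Let $S$ be the submonoid they generate. Then $\chi_i(M_i)\subseteq S$ by induction on $i$. This is clear for regular $i$. For free $i$, (c2) and \eqref{eq:absorb} give $\chi_i(n,g)=n\chi_i(1,e_i)+\sum_r\chi_{k_r}(y_r)$ with all $k_r<i$.
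\end{proof}

We return to an arbitrary $\J$. Let $\Sigma=\bigsqcup_{i\in I}M_i$. To each finite subset $E$ of $\Sigma$ we attach a system $\J_E$, in two steps.

\medskip

\noindent(1) \emph{Restriction.} Let $K_E=\{i\in I: E\cap M_i\ne\emptyset\}$. For $i\in K_E$, let $L_i$ be the subgroup of $\wh G_i$ generated by $E\cap M_i$, together with $(1,e_i)$ if $i$ is free. For $j\in K_E$, put
\[
\wh G_j^E=\sum_{i\in K_E,\ i\le j}\wh\varphi_{ji}(L_i),\qquad G_j^E=\wh G_j^E\cap G_j,\qquad M_j^E=\wh G_j^E\cap M_j .
\]
The groups $G_j^E$ are finitely generated and increase with $E$, and $E\cap M_j\subseteq M_j^E$. We have $M_j^E=G_j^E$ for regular $j$ and $M_j^E=\N\times G_j^E$ for free $j$. By (c1), $\wh\varphi_{ji}(\wh G_i^E)\subseteq G_j^E$ for $i<j$ in $K_E$. So the restricted maps satisfy all the requirements of a $K_E$-system, except possibly (c2).

\medskip

\noindent(2) \emph{Completion.} For each free $i\in K_E$, choose finitely many elements $g$ generating $G_i^E$ as a semigroup, and introduce a new index $t(i,g)$ for each of them. Let $T_E$ be the set of new indices. Extend the order of $K_E$ to $K_E\sqcup T_E$ by adding only the relations $t(i,g)<j$, for $j\in K_E$ with $j\ge i$. Declare each $t=t(i,g)\in T_E$ free, with trivial group, so that $M_t=\N$, and put
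\[
\varphi_{jt}(n)=n\,\wh\varphi_{ji}(g)\in G_j^E\qquad(j\in K_E,\ j\ge i).
\]
Condition (c1) follows from (c1) for $\J$. Condition (c2) is trivial at the new indices, and it holds at each free $i\in K_E$ because $\varphi_{i,t(i,g)}(1)=g$. Call the resulting system $\J_E$.

\medskip

By Theorem \ref{thm:ref} and Lemma \ref{lem:fg}, $N_E:=M(\J_E)$ is a finitely generated refinement monoid. By Corollary \ref{cor:pres}, it has a presentation with \emph{old generators} $\chi_j(x)$, for $j\in K_E$ and $x\in M_j^E$, and \emph{new generators} $\chi_t(1)$, for $t\in T_E$. The relations are (R1) and (R2) among the old generators, together with
\begin{equation}\label{eq:new}
\chi_j(x)+\chi_{t(i,g)}(1)=\chi_j(x+\wh\varphi_{ji}(g))\qquad(j\in K_E,\ j\ge i,\ x\in M_j^E).
\end{equation}

\begin{theor}\label{thm:tame}
The monoid $M(\J)$ is tame.
\end{theor}

\begin{proof}
If $\Sigma$ is finite, then $M(\J)$ is itself a finitely generated refinement monoid. Assume that $\Sigma$ is infinite. For every symbol $t=t(i,g)$, with $i$ free and $g\in G_i$, fix once and for all a decomposition $g=\sum_r\varphi_{ik_r}(y_r)$ given by (c2) in $\J$. Let $Y_t\subseteq\Sigma$ be the finite set of these $y_r$, and let $w_t$ be the expression $\sum_r\chi_{k_r}(y_r)$. It can be evaluated in $M(\J)$, and also in $N_{E}$ whenever $Y_t\subseteq E$.

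For finite subsets of $\Sigma$, write $E\prec E'$ if $E\subsetneq E'$ and $Y_t\subseteq E'$ for all $t\in T_E$. This is a strict partial order, and any two finite subsets have a common strict upper bound. For $E\prec E'$, define $f_{E'E}\colon N_E\to N_{E'}$ by
\begin{equation}\label{eq:maps}
\chi_j(x)\longmapsto\chi_j(x),\qquad \chi_t(1)\longmapsto w_t .
\end{equation}
This respects the relations among old generators, and it turns \eqref{eq:new} into the identity \eqref{eq:absorb} for $\J_{E'}$. So $f_{E'E}$ is a homomorphism. Its values are sums of old generators, and all the maps \eqref{eq:maps} fix old generators. Hence $f_{E''E'}f_{E'E}=f_{E''E}$ for $E\prec E'\prec E''$, and we have a direct system. Let $N$ be its limit. For the same reasons, \eqref{eq:maps} defines compatible homomorphisms $N_E\to M(\J)$, and so a homomorphism $f\colon N\to M(\J)$.

In the other direction, send a generator $\chi_i(x)$ of $M(\J)$ to the image in $N$ of the old generator $\chi_i(x)\in N_E$, for any $E$ such that $i\in K_E$ and $x\in M_i^E$. This image does not depend on $E$. Each relation (R1) or (R2) of $M(\J)$ involves at most three elements of $\Sigma$, and holds in $N_E$ as soon as $E$ contains them. So Corollary \ref{cor:pres} gives a homomorphism $h\colon M(\J)\to N$, and $fh$ is the identity. Moreover $h$ is onto, since every element of $N_E$ becomes a sum of old generators in $N_{E'}$ when $E\prec E'$. Therefore $M(\J)\cong\varinjlim N_E$.
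\end{proof}

\end{document}
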